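\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short construction of global weak solutions for the compressible Navier-Stokes and $Q$-tensor system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang, Xu and Yu that the compressible Navier-Stokes/$Q$-tensor system has global finite energy weak solutions in a bounded three-dimensional domain when $\gamma>3/2$. A damping of large densities and velocities replaces both the artificial viscosity and the artificial pressure, so that the effective viscous flux is needed only once. Its weak continuity is deduced from the continuity equation and the Cauchy-Schwarz inequality, and a single entropy estimate then gives the strong convergence of the density. No div-curl lemma, Riesz commutator, Bogovskii operator or parabolic regularity theory is used.
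\end{abstract}

\section{Introduction}

Let $U\subset\R^3$ be a smooth bounded domain. A compressible nematic liquid crystal in $U$ is described by its density $\rho\geq0$, its velocity $u$, and an order parameter $Q$ with values in the space $S_0$ of symmetric traceless $3\times3$ matrices. They satisfy
\begin{align}
\rho_t+\dv(\rho u)&=0,\label{mass}\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma
&=\mathcal Lu-\dv\big(L\nabla Q\odot\nabla Q-\mathcal F(Q)I_3\big)\notag\\
&\qquad+\dv\big(Q\cH(Q)-\cH(Q)Q\big),\label{mom}\\
Q_t+u\cdot\nabla Q-\Omega Q+Q\Omega&=\Gamma\cH(Q),\label{Qeq}
\end{align}
with the initial and boundary conditions
\begin{equation}\label{IBC}
(\rho,\rho u,Q)|_{t=0}=(\rho_0,q_0,Q_0),\qquad u|_{\partial U}=0,\qquad Q|_{\partial U}=Q_0|_{\partial U}.
\end{equation}
The data are only assumed to have finite energy:
\begin{equation}\label{data}
0\leq\rho_0\in L^\gamma(U),\quad q_0=0\text{ where }\rho_0=0,\quad
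\frac{|q_0|^2}{\rho_0}\in L^1(U),\quad Q_0\in H^1(U;S_0).
\end{equation}
Here $\mathcal Lu=\nu\Delta u+(\nu+\lambda)\nabla\dv u$ with $\nu>0$ and $2\nu+3\lambda\geq0$, $\Omega=\frac12(\nabla u-\nabla^Tu)$, and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. The free energy density and the molecular field are
\begin{align*}
\mathcal F(Q)&=\tfrac L2|\nabla Q|^2+f(Q),& f(Q)&=\tfrac a2|Q|^2-\tfrac b3\tr(Q^3)+\tfrac c4|Q|^4,\\
\cH(Q)&=L\Delta Q-f'(Q),& f'(Q)&=aQ-b\big(Q^2-\tfrac13|Q|^2I_3\big)+c|Q|^2Q,
\end{align*}
where $L,\Gamma,b,c>0$ and $a\in\R$. Note that $f'$ is the gradient of $f$ on $S_0$.

Without $Q$, these are the isentropic Navier-Stokes equations. Their global weak solutions were constructed by Lions \cite{L98} for $\gamma\geq9/5$, and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, building on \cite{F01}, for $\gamma>3/2$. The construction in \cite{FNP} has three levels: a Galerkin scheme, an artificial viscosity and an artificial pressure. Schemes without artificial viscosity were proposed by Chaudhuri, Mucha and Zatorska \cite{CMZ}, with five parameters and $\gamma\geq9/5$, and by Chaudhuri, Mucha and Pokorn\'y \cite{CMP}, with three parameters and a simplified momentum equation. The recent preprints \cite{HPZ,LZ,Yu} treat smaller values of $\gamma$ by means of new estimates for approximations with artificial pressure.

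For the coupling with a $Q$-tensor, the incompressible case was studied by Paicu and Zarnescu \cite{PZ} and by Abels, Dolzmann and Liu \cite{ADL}. Wang, Xu and Yu \cite{WXY} obtained weak solutions of the compressible system for $\gamma>3/2$ by adapting the three levels of \cite{FNP}, and the same route was taken for active liquid crystals in \cite{CMWZ}. An observation of \cite{WXY} that we retain is that the last stress in \eqref{mom}, being skew-symmetric, does not contribute to the effective viscous flux.

The purpose of this paper is to give a simpler proof of the existence theorem \cite[Theorem 2.1]{WXY}. We assume no existence or compactness result for compressible fluids. There are three simplifications.

First, we approximate the system by removing mass where $\rho>n$ and adding a small friction. The Galerkin system is then an ordinary differential equation, and its solutions converge strongly by an energy estimate and Gronwall's inequality. Only the limit $n\to\infty$ remains. A damping term in the continuity equation is used in \cite{CMZ,CMP} to gain integrability. Here it also absorbs the pressure in the Gronwall argument, and it is invisible to truncations of the density below the level $n$. The combination of monotonicity with Gronwall's inequality is inspired by the work of Feireisl, Liao and M\'alek \cite{FLM} on non-Newtonian fluids. The time regularization is that of Landes \cite{La}, and the molecular field is projected as in \cite{ADL}.

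Second, the inertial term in the effective viscous flux identity is treated without the div-curl lemma or Riesz commutators. We replace one factor $u_n$ by a fixed smooth field $v$ and use the continuity equation; the error is controlled by $\iint\rho_n|u_n-v|^2$. A related splitting of the velocity appears in \cite{CMZ}, with an interpolation inequality for the remainder, and the same relative kinetic energy is used in \cite{LZ} to prove equi-integrability of $\rho_n|u_n|^2$. Our version of the identity needs neither the limit momentum equation nor higher integrability of the pressure. In fact it implies that the pressure is equi-integrable. Near the boundary we use a test function built from the distance, in the spirit of \cite{Ku}.

Third, for $\gamma<9/5$ one usually bounds the oscillation defect measure, deduces that the limit density is renormalized, and then compares entropies \cite{F01,FNP}. We replace these steps by one comparison of the entropies of a truncated density and of its weak limit. The truncations and the $L^{\gamma+1}$ coercivity behind this are Feireisl's \cite{F01}; oscillations centered at the weak limit of the truncation are also used in \cite{LZ,Yu}.

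Section 2 contains the standard tools and the statement of the theorem. The damped system is solved in Section 3, and the damping is removed in Section 4.

\section{Preliminaries}

Fix $T>0$ and $\gamma>3/2$. We set $U_\tau=(0,\tau)\times U$, and $\iint$ without a subscript is the integral over $U_T$. We abbreviate $L^p(0,T;L^q(U))$ to $L^pL^q$, similarly for Sobolev spaces, and $C([0,T];L^p_{weak}(U))$ to $C_wL^p$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(\dv A)_i=\partial_jA_{ij}$ and $A:B=A_{ij}B_{ij}$. Subsequences are not relabeled, and $o(1)$ tends to zero along the sequence when all other parameters are fixed. Since $\nu+\lambda>0$, the form
\[
\fa(u,v)=\int_U\nu\nabla u:\nabla v+(\nu+\lambda)\dv u\,\dv v
\]
satisfies $\fa(u,u)\geq\nu\|\nabla u\|_{L^2}^2$, and $\mu:=2\nu+\lambda$ is positive. The total energy is
\[
\cE=\int_U\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+\mathcal F(Q)\Big),
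\]
and $\cE_0$ is the energy of the data. As $c>0$, we have $f(Q)\geq|Q|^2-C$. We denote by $Q_*\in H^1(U;S_0)$ the harmonic function with the same trace as $Q_0$.

Let $B(u,Q)=u\cdot\nabla Q-\Omega Q+Q\Omega$, which takes values in $S_0$, and let $H:\nabla Q$ be the vector with components $H:\partial_iQ$. For $S_0$-valued $Q$ and $H$, direct computation gives
\begin{align}
\dv\big(L\nabla Q\odot\nabla Q-\mathcal F(Q)I_3\big)&=\cH(Q):\nabla Q\qquad(Q\in H^2_{loc}),\label{id1}\\
H:B(\psi,Q)&=(H:\nabla Q)\cdot\psi+(QH-HQ):\nabla\psi.\label{id2}
\end{align}

Besides Sobolev embeddings and $H^2$ regularity for the Dirichlet Laplacian, we use three classical facts.
\begin{itemize}
\item (Calder\'on-Zygmund \cite{St}.) The operator $\nabla\Delta^{-1}$ on $\R^3$, applied to functions extended by zero, is bounded from $L^p(U)$ to $W^{1,p}(U)$ for $1<p<\infty$.
\item (Aubin-Lions-Simon \cite{Si}.) Let $X\subset Y\subset Z$ be Banach spaces, with the first embedding compact. A sequence bounded in $L^p(0,T;X)$, with time derivatives bounded in $L^2(0,T;Z)$, is precompact in $L^p(0,T;Y)$ if $p<\infty$, and in $C([0,T];Y)$ if $p=\infty$.
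\item (Friedrichs; see \cite[Lemma II.1]{DL}.) Let a superscript $\ve$ denote mollification in $x$. If $r\in L^3(U_T)$ and $u\in L^2H_0^1$ are extended by zero, then $\dv(r^\ve u)-\dv(ru)^\ve\to0$ in $L^{6/5}(U_T)$.
\end{itemize}
The next two lemmas are also standard.

\begin{lemma}\label{product}
Let $6/5<p<\infty$ and $u_n\wto u$ in $L^2H_0^1$. Suppose that $v_n\in C_wL^p$ is bounded in $L^\infty L^p$, and that the functions $t\mapsto\int_Uv_n\psi$ are equicontinuous for each $\psi$ in a dense subset of $L^{p'}(U)$. Then, along a subsequence, $v_n\to v$ in $C_wL^p$ and $v_nu_n\wto vu$ in $L^2L^{6p/(p+6)}$.
\end{lemma}
\begin{proof}
The first convergence is the Arzel\`a-Ascoli theorem. Since $L^p(U)$ embeds compactly in $H^{-1}(U)$, it implies $v_n\to v$ in $L^2H^{-1}$. This identifies the weak limit of $v_nu_n$, which is bounded in the stated space.
\end{proof}

We apply this lemma first to a sequence of densities and then to the momenta. If $\rho_n^\gamma$ and $\rho_n|u_n|^2$ are bounded in $L^\infty L^1$, $u_n\wto u$ in $L^2H_0^1$, and $\rho_n$ and $\rho_nu_n$ have the above equicontinuity, then, because $2\gamma/(\gamma+1)>6/5$,
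\begin{equation}\label{weak}
\rho_n\to\rho\ \text{ in }C_wL^\gamma,\quad
\rho_nu_n\to\rho u\ \text{ in }C_wL^{\frac{2\gamma}{\gamma+1}},\quad
\rho_nu_n\otimes u_n\wto\rho u\otimes u\ \text{ in }L^1(U_T).
\end{equation}

An equation $r_t+\dv j=h$ is said to hold \emph{up to the boundary} if it holds in $\cD'((0,T)\times\R^3)$ when $r,j,h$ are extended by zero.

\begin{lemma}[DiPerna-Lions]\label{renorm}
Let $r_t+\dv(ru)=h$ up to the boundary, where $0\leq r\in C_wL^\gamma\cap L^3(U_T)$, $u\in L^2H_0^1$, and $h\in L^m(U_T)$ for some $m>1$. Let $g\in C^1([0,\infty))$ satisfy $|g'(z)|\leq C\log(2+z)$. Then, for all $\tau\in[0,T]$ and $\psi\in C^1(\bar U)$,
\begin{equation}\label{ren}
\Big[\int_Ug(r)\psi\Big]_0^\tau=\iint_{U_\tau}g(r)u\cdot\nabla\psi+\Big(g'(r)h+\big(g(r)-rg'(r)\big)\dv u\Big)\psi.
\end{equation}
\end{lemma}
\begin{proof}
The function $r^\ve\in W^{1,1}(0,T;C^1(\bar U))$ solves the same equation with a right side that tends to $h$ in $L^{\min(m,6/5)}(U_T)$, by Friedrichs' lemma. For $r^\ve$, the identity is the chain rule. To let $\ve\to0$, note that $r^\ve(t)\to r(t)$ in $L^\gamma$ for every $t$, that $g(r^\ve)$ and $r^\ve g'(r^\ve)$ converge in $L^2(U_T)$, and that $g'(r^\ve)$ converges in $L^p(U_T)$ for all $p<\infty$.
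\end{proof}

Throughout, $\eta(z)=z\log z-z$. If $r$ in Lemma \ref{renorm} has a positive lower bound, then \eqref{ren} gives
\begin{equation}\label{entropy}
\Big[\int_U\eta(r)\Big]_0^\tau=\iint_{U_\tau}(h\log r-r\dv u).
\end{equation}

\begin{definition}\label{def}
A \emph{finite energy weak solution} of \eqref{mass}-\eqref{IBC} is a triple $(\rho,u,Q)$ with the following properties.
\begin{itemize}
\item $0\leq\rho\in C_wL^\gamma$, $u\in L^2H_0^1$ and $\rho u\in C_wL^{2\gamma/(\gamma+1)}$. The field $Q\in L^\infty H^1\cap C([0,T];L^2)$ takes values in $S_0$, and $Q-Q_*\in L^2(H^2\cap H^1_0)$. The initial conditions hold.
\item Equations \eqref{mass}-\eqref{Qeq} hold in $\cD'(U_T)$, and \eqref{mass} holds up to the boundary.
\item $\cE\in L^\infty(0,T)$ and $\cE'+\fa(u,u)+\Gamma\|\cH(Q)\|_{L^2}^2\leq0$ in $\cD'(0,T)$.
\item For every $g\in C^1([0,\infty))$ that is constant for large arguments,
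\begin{equation}\label{renmass}
g(\rho)_t+\dv(g(\rho)u)+\big(\rho g'(\rho)-g(\rho)\big)\dv u=0\quad\text{in }\cD'(U_T).
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $\gamma>3/2$ and assume \eqref{data}. For every $T>0$, problem \eqref{mass}-\eqref{IBC} has a finite energy weak solution on $(0,T)\times U$. It satisfies $Q\in L^2H^2$ if and only if $Q_0|_{\partial U}\in H^{3/2}(\partial U)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{WXY}, with two points of its formulation made precise.

(i) The definition in \cite{WXY} asks for $Q\in L^2H^2$. By the trace theorem, this is compatible with \eqref{IBC} only if $Q_0|_{\partial U}\in H^{3/2}(\partial U)$, which is thus an implicit hypothesis there. In that case $Q_*\in H^2(U)$, and Definition \ref{def} gives $Q\in L^2H^2$. This proves the last assertion of the theorem.

(ii) In \cite{WXY} the last term of \eqref{mom} is printed with a further factor $L$. That factor is already contained in $Q\cH-\cH Q=L(Q\Delta Q-\Delta Q\,Q)$. The latter is the stress used in the proof of the energy law \cite[Proposition 2.1]{WXY}, and the cancellation in that proof requires this normalization.
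\end{remark}

\section{The Faedo-Galerkin approximation}

\subsection{Approximate solutions}

Fix an integer $n\geq2$ and put
\[
\sigma(z)=(z-n)_+^{2\gamma},\qquad s(z)=z\sigma(z).
\]
Let $Y_n$ be the span, with coefficients in $S_0$, of the first $n$ Dirichlet eigenfunctions of $-\Delta$. The $L^2$-orthogonal projections $\Pi_n$ onto $Y_n$ are bounded on $H_0^1$ and on $H^{-1}$ uniformly in $n$. In this section we solve the damped system
\begin{align}
\rho_t+\dv(\rho u)&=-s(\rho),\label{amass}\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma&=\mathcal Lu+\dv A-F,\label{amom}\\
Q_t+\Pi_nB(u,Q)&=\Gamma H,\qquad Q(t)\in Q_*+Y_n,\label{aQ}
\end{align}
where
\begin{gather*}
H=\Pi_n\cH(Q)=L\Delta(Q-Q_*)-\Pi_nf'(Q),\\
A=QH-HQ,\qquad F=H:\nabla Q+s(\rho)u+\tfrac1n|u|^6u.
\end{gather*}
For the initial data, choose $0<\rho_{0,n}\in C^\infty(\bar U)$ tending to $\rho_0$ in $L^\gamma$, and then $u_{0,n}\in C_c^\infty(U)$ such that $\sqrt{\rho_{0,n}}\,u_{0,n}\to q_0/\sqrt{\rho_0}$ in $L^2$ (the quotient is $0$ on the vacuum). Let $Q_{0,n}=Q_*+\Pi_n(Q_0-Q_*)$. Then $\rho_{0,n}u_{0,n}\to q_0$ in $L^1$, $Q_{0,n}\to Q_0$ in $H^1$, and the initial energies $\cE_{0,n}$ tend to $\cE_0$.

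Take a sequence in $C_c^\infty(U;\R^3)$ that starts with $u_{0,n}$ and is dense for the $C^1$ norm. Let $X_N$ be the span of its first $N$ terms. The Galerkin problem consists of \eqref{amass}, \eqref{aQ} and the following equation for $u(t)\in X_N$: for all $\psi\in X_N$,
\begin{equation}\label{gal}
\int_U\Big(\rho(u_t+u\cdot\nabla u)+\tfrac1n|u|^6u\Big)\cdot\psi+\fa(u,\psi)
=\int_U\rho^\gamma\dv\psi-H:B(\psi,Q).
\end{equation}
By \eqref{amass} and \eqref{id2}, this is \eqref{amom} tested with $\psi$.

\begin{lemma}\label{galerkin}
The Galerkin problem has a solution on $[0,T]$ with $0<\rho\in C^1(\overline{U_T})$, $u\in C^1([0,T];X_N)$ and $Q-Q_*\in C^1([0,T];Y_n)$. For $0\leq\theta\in C_c^\infty([0,T))$ it satisfies
\begin{equation}\label{energy}
-\int_0^T\theta'\cE+\int_0^T\theta\big(\fa(u,u)+\Gamma\|H\|_{L^2}^2\big)\leq\theta(0)\cE_{0,n}.
\end{equation}
Moreover, with $C_0$ independent of $N$ and $n$,
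\begin{multline}\label{bounds}
\operatorname*{ess\,sup}_{0<t<T}\int_U\big(\rho|u|^2+\rho^\gamma+|Q|^2+|\nabla Q|^2\big)\\
+\iint\Big(|\nabla u|^2+|H|^2+\tfrac1n|u|^8+s(\rho)\big(|u|^2+\rho^{\gamma-1}\big)\Big)\leq C_0.
\end{multline}
\end{lemma}
\begin{proof}
In terms of the flow $\Phi$ of $u$ and $R=\rho\circ\Phi$, equation \eqref{amass} reads
\[
\Phi_t=u\circ\Phi,\qquad R_t=-R\big((\dv u)\circ\Phi+\sigma(R)\big),\qquad(\Phi,R)(0)=(\mathrm{id},\rho_{0,n}).
\]
Substitute $x=\Phi(y)$ in the integrals of \eqref{gal} that contain $\rho$. The problem becomes an ordinary differential equation for $(\Phi,R,u,Q-Q_*)$ in $C^1(\bar U;\R^3)\times C^1(\bar U)\times X_N\times Y_n$. Its right side is locally Lipschitz on the open set where $R>0$ and the matrix multiplying $u_t$ is positive definite. Hence there is a local solution, and $\Phi(t)$ is a diffeomorphism of $\bar U$ since $u$ has compact support.

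By \eqref{amass}, every $C^1$ vector field $w$ satisfies
\begin{equation}\label{kinetic}
\int_U\rho(w_t+u\cdot\nabla w)\cdot w=\frac d{dt}\int_U\frac{\rho|w|^2}2+\int_U\frac{s(\rho)|w|^2}2.
\end{equation}
Take $\psi=u$ in \eqref{gal}, and multiply \eqref{amass} by $\frac\gamma{\gamma-1}\rho^{\gamma-1}$. Since $Q_t\in Y_n$, we also have
\[
\frac d{dt}\int_U\mathcal F(Q)=-\int_UH:Q_t=\int_UH:B(u,Q)-\Gamma|H|^2.
\]
The sum of the three identities is
\[
\cE'+\fa(u,u)+\int_U\Big(\Gamma|H|^2+\tfrac1n|u|^8+s(\rho)\big(\tfrac12|u|^2+\tfrac\gamma{\gamma-1}\rho^{\gamma-1}\big)\Big)=0.
\]
This gives \eqref{bounds} on the interval of existence. As $X_N$ is finite dimensional, $\int\|u\|_{C^2}\,dt$ is bounded there. We obtain in turn bounds for $\|\Phi\|_{C^1}$, $1/\det\nabla\Phi$, $R$, $1/R$ and $\|R\|_{C^1}$. The energy then bounds $u(t)$ in $X_N$ and $Q(t)-Q_*$ in $Y_n$. Thus the right side of the differential equation stays bounded, and the solution has a limit in the above open set at any finite endpoint. It therefore extends to $[0,T]$, and \eqref{energy} follows.
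\end{proof}

\subsection{Passing to the limit}

Denote these solutions by $(\rho_N,u_N,Q_N)$ and let $N\to\infty$. In this subsection constants may depend on $n$. Put $W=L^2H_0^1\cap L^8(U_T)$ and $m=3\gamma/(2\gamma+1)>1$. By \eqref{bounds}, along a subsequence,
\[
u_N\wto u\ \text{ in }W,\qquad\rho_N\wto\rho\ \text{ in }L^{3\gamma}(U_T),\qquad s(\rho_N)\wto\bar s\geq0\ \text{ in }L^m(U_T).
\]
By \eqref{aQ}, $Q_N-Q_*$ is bounded in $H^1(0,T;Y_n)$. So we may assume that $Q_N-Q_*\to Q-Q_*$ and $H_N\to H=\Pi_n\cH(Q)$ in $C([0,T];Y_n)$.

The terms $s(\rho_N)u_N=\sqrt{s(\rho_N)}\cdot\sqrt{s(\rho_N)}\,u_N$ and $|u_N|^6u_N$ are bounded in $L^p(U_T)$ for some $p>1$. The equations therefore give the equicontinuity needed for \eqref{weak}, with test functions in $\bigcup_NX_N$ for the momentum. In particular,
\begin{equation}\label{limmass}
\rho_t+\dv(\rho u)=-\bar s\quad\text{up to the boundary},\qquad\rho(0)=\rho_{0,n}.
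\end{equation}
We first bound the oscillations of the velocity by those of the pressure.

\begin{lemma}\label{velocity}
For every $\tau\in[0,T]$,
\[
\nu^2\iint_{U_\tau}|\nabla(u_N-u)|^2\leq\iint_{U_\tau}|\rho_N^\gamma-\rho^\gamma|^2+o(1).
\]
\end{lemma}
\begin{proof}
Since $\|\dv w\|_{L^2}\leq\|\nabla w\|_{L^2}$ on $H_0^1$, it suffices by Young's inequality to show that
\[
\Lambda:=\limsup_{N\to\infty}\iint_{U_\tau}\Big(\nu|\nabla(u_N-u)|^2-(\rho_N^\gamma-\rho^\gamma)\dv(u_N-u)\Big)\leq0.
\]
Let $\varphi\in C^1([0,T];X_{N_0})$ with $\varphi(0)=u_{0,n}$. For $N\geq N_0$, test \eqref{gal} with $w_N=u_N-\varphi$. Using \eqref{kinetic}, $w_N(0)=0$ and the monotonicity of $v\mapsto|v|^6v$, we get
\begin{multline*}
\int_0^\tau\fa(u_N,w_N)-\iint_{U_\tau}\rho_N^\gamma\dv w_N\\
\leq-\iint_{U_\tau}\Big(\big[\rho_N(\varphi_t+u_N\cdot\nabla\varphi)+\tfrac1n|\varphi|^6\varphi\big]\cdot w_N+H_N:B(w_N,Q_N)\Big).
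\end{multline*}
Writing $w_N=(u_N-u)+(u-\varphi)$, we see that the upper limit of the left side is at least $\Lambda-C\|u-\varphi\|_W$. By \eqref{weak}, the right side converges to the same expression with $\rho,u,Q,H$ and $u-\varphi$. Since $\rho\in L^4(U_T)$, $u\in L^8(U_T)$ and $H$ is bounded, H\"older's inequality gives
\begin{equation}\label{landes}
\Lambda\leq-\iint_{U_\tau}\rho\,\varphi_t\cdot(u-\varphi)+C\big(1+\|\varphi\|_W^7\big)\|u-\varphi\|_W,
\end{equation}
with $C$ independent of $\varphi$ and $N_0$.

For $\kappa>0$ and $v\in C([0,T];X_{N_0})$, choose
\[
\varphi(t)=K_\kappa v(t):=e^{-\kappa t}u_{0,n}+\kappa\int_0^te^{-\kappa(t-t')}v(t')\,dt',\qquad\text{so that }\varphi_t=\kappa(v-\varphi).
\]
Such fields $v$, with $N_0$ arbitrary, are dense in $W$ because $C_c^\infty(U_T)$ is. As $K_\kappa$ is continuous on $W$, \eqref{landes} also holds for $\varphi=K_\kappa u$. Its first term then equals $-\kappa\iint_{U_\tau}\rho|u-\varphi|^2\leq0$. Since $K_\kappa u\to u$ in $W$ as $\kappa\to\infty$, we conclude that $\Lambda\leq0$.
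\end{proof}

The damping now absorbs the oscillations of the pressure.

\begin{lemma}\label{strong}
We have $\rho_N\to\rho$ in $L^2(U_T)$ and $u_N\to u$ in $L^2H_0^1$.
\end{lemma}
\begin{proof}
Put $M_N=\max(\rho_N,\rho)$ and $d_N=(\rho_N-\rho)^2/M_N\leq M_N$. Then $|\rho_N^\gamma-\rho^\gamma|^2\leq\gamma^2M_N^{2\gamma-1}d_N$. As $\sigma(z)$ grows faster than $z+z^{2\gamma-1}$, Lemma \ref{velocity} gives
\begin{equation}\label{absorb}
\iint_{U_\tau}\big(|\rho_N-\rho|^2+|\nabla(u_N-u)|^2\big)\leq\iint_{U_\tau}\big(\tfrac14\sigma(M_N)+C\big)d_N+o(1).
\end{equation}

Let $\hat\rho=\max(\rho,1)$. Apply Lemma \ref{renorm} to \eqref{limmass} with $g(z)=\eta(z+\ve)$ and $\psi=1$. Using $\log(\rho+\ve)\leq\log\hat\rho+\ve$ and letting $\ve\to0$, we find
\[
\Big[\int_U\eta(\rho)\Big]_0^\tau\geq-\iint_{U_\tau}(\bar s\log\hat\rho+\rho\dv u).
\]
Subtract this from the identity \eqref{entropy} for $\rho_N$. By weak convergence,
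\begin{equation}\label{compare}
\int_U\big(\eta(\rho_N)-\eta(\rho)\big)(\tau)+\iint_{U_\tau}s(\rho_N)\log\frac{\rho_N}{\hat\rho}
\leq-\iint_{U_\tau}(\rho_N-\rho)\dv(u_N-u)+o(1).
\end{equation}

We bound the two terms on the left from below. Since $\eta''(z)=1/z$,
\[
\eta(\rho_N)-\eta(\rho)\geq\tfrac14d_N+2\Big(\eta\big(\tfrac{\rho_N+\rho}2\big)-\eta(\rho)\Big).
\]
At time $\tau$, the integral of the last bracket has a nonnegative lower limit, because $\eta$ is convex and $\rho_N(\tau)\wto\rho(\tau)$. Next, $x\log(x/y)\geq x-y$ for $x,y>0$, and $\sigma(\rho)=0$ where $\hat\rho\neq\rho$. Hence
\begin{align*}
s(\rho_N)\log\frac{\rho_N}{\hat\rho}-\sigma(\rho)(\rho_N-\rho)
&\geq\big(\sigma(\rho_N)-\sigma(\rho)\big)(\rho_N-\hat\rho)\\
&\geq\tfrac12\big(\sigma(\rho_N)-\sigma(\rho)\big)(\rho_N-\rho)\geq\tfrac12\sigma(M_N)d_N.
\end{align*}
The second inequality uses $\sigma=0$ on $[0,2]$, and the third uses the convexity of $\sigma$ and $\sigma(0)=0$. The integral of $\sigma(\rho)(\rho_N-\rho)$ tends to zero, since $\sigma(\rho)\in L^{3/2}(U_T)$.

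The right side of \eqref{compare} is bounded by means of \eqref{absorb}. Altogether, for every $\tau$,
\begin{equation}\label{gronwall}
\int_Ud_N(\tau)+\iint_{U_\tau}\sigma(M_N)d_N\leq C\iint_{U_\tau}d_N+o(1).
\end{equation}
The functions $\int_Ud_N(\tau)$ are uniformly bounded. By Fatou's lemma, their upper limit $d(\tau)$ satisfies $d(\tau)\leq C\int_0^\tau d$, so $d=0$. Then \eqref{gronwall} gives $\iint(1+\sigma(M_N))d_N\to0$, and \eqref{absorb} completes the proof.
\end{proof}

Along a subsequence, $\rho_N$ and $u_N$ now converge almost everywhere. Hence $\rho_N^\gamma$, $s(\rho_N)$, $s(\rho_N)u_N$ and $|u_N|^6u_N$, being bounded in some $L^p(U_T)$ with $p>1$, converge in $L^1(U_T)$ to the corresponding functions of $\rho$ and $u$. With \eqref{weak}, this allows us to pass to the limit in the equations. The energies converge weakly in $L^1(0,T)$, so \eqref{energy} and \eqref{bounds} persist by lower semicontinuity. We have proved the following.

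\begin{proposition}\label{damped}
For every $n\geq2$, system \eqref{amass}-\eqref{aQ} has a distributional solution with $0\leq\rho\in C_wL^\gamma\cap L^{3\gamma}(U_T)$, $u\in W$, $\rho u\in C_wL^{2\gamma/(\gamma+1)}$ and $Q-Q_*\in H^1(0,T;Y_n)$. It attains the data $(\rho_{0,n},\rho_{0,n}u_{0,n},Q_{0,n})$, satisfies \eqref{amass} up to the boundary, and obeys \eqref{energy} and \eqref{bounds}.
\end{proposition}

\section{Vanishing artificial damping}

Let $(\rho_n,u_n,Q_n)$ be the solutions of Proposition \ref{damped}, with the associated $H_n$, $A_n$, $F_n$ and $s_n=\rho_n(\rho_n-n)_+^{2\gamma}$. From now on, constants do not depend on $n$.

For each $n$, the fields $\rho_nu_n$, $\rho_nu_n\otimes u_n$, $\rho_n^\gamma$ and $A_n$ lie in $L^2(U_T)$, and $s_n,F_n\in L^1(U_T)$. By density, \eqref{amass} and \eqref{amom} can be tested with any bounded function in the space-time Sobolev space $H_0^1(U_T)$. For such a vector field $\varphi$,
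\begin{equation}\label{test}
\iint\rho_n^\gamma\dv\varphi+\rho_nu_n\cdot(\varphi_t+u_n\cdot\nabla\varphi)
=\int_0^T\fa(u_n,\varphi)+\iint A_n:\nabla\varphi+F_n\cdot\varphi.
\end{equation}
If $g\in C^1([0,\infty))$ is constant on $[n,\infty)$, then $g'(\rho_n)s_n=0$, and Lemma \ref{renorm} gives
\begin{equation}\label{exact}
g(\rho_n)_t+\dv\big(g(\rho_n)u_n\big)=\big(g(\rho_n)-\rho_ng'(\rho_n)\big)\dv u_n\quad\text{up to the boundary}.
\end{equation}

\subsection{Estimates independent of the damping}

Since $s_n=0$ where $\rho_n\leq n$, \eqref{bounds} and H\"older's inequality yield
\begin{equation}\label{small}
\iint s_n\leq Cn^{1-\gamma},\qquad\iint s_n|u_n|\leq Cn^{(1-\gamma)/2},\qquad\iint\tfrac1n|u_n|^7\leq Cn^{-1/8}.
\end{equation}
Also, $H_n:\nabla Q_n$ and $A_n$ are bounded in $L^2L^1$. In particular $F_n$ is bounded in $L^1(U_T)$. For $\psi\in C_c^\infty(U)$, the derivatives of $\int_U\rho_n\psi$ and $\int_U\rho_nu_n\psi$ are sums of terms bounded in $L^2(0,T)$ and terms tending to zero in $L^1(0,T)$. These functions are therefore equicontinuous. Along a subsequence, $u_n\wto u$ in $L^2H_0^1$ and \eqref{weak} holds.

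As $f'$ is cubic, $L\Delta(Q_n-Q_*)=H_n+\Pi_nf'(Q_n)$ is bounded in $L^2(U_T)$, so $Q_n-Q_*$ is bounded in $L^2(H^2\cap H_0^1)$. Since $B(u_n,Q_n)$ is bounded in $L^2L^{3/2}$, $\partial_tQ_n$ is bounded in $L^2H^{-1}$. The Aubin-Lions-Simon lemma gives
\begin{equation}\label{Qconv}
Q_n\to Q\ \text{ in }L^2H^1\cap C([0,T];L^4),\qquad\text{and hence}\quad H_n\wto\cH(Q)\ \text{ in }L^2(U_T).
\end{equation}
Each of $B(u_n,Q_n)$, $A_n$ and $H_n:\nabla Q_n$ consists of products of a weakly and a strongly convergent sequence in $L^2(U_T)$. In view of \eqref{small} and \eqref{id1}, every term of \eqref{amass}-\eqref{aQ} other than the pressure converges in distributions to its counterpart in \eqref{mass}-\eqref{Qeq}. It remains to prove that
\begin{equation}\label{goal}
\rho_n\to\rho\quad\text{in }L^\gamma(U_T).
\end{equation}
We begin by showing that the pressure does not concentrate at the boundary.

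\begin{lemma}\label{boundary}
For every $\delta>0$ there is $\phi\in C_c^\infty(U_T)$ with $0\leq\phi\leq1$ such that $\iint(1-\phi)(\rho_n^\gamma+|\dv u_n|)\leq\delta$ for all $n$.
\end{lemma}
\begin{proof}
Let $\ell$ be the distance to $\partial U$, and let $e\in C^1(\bar U;\R^3)$ equal $\nabla\ell$ near $\partial U$. Take $\theta\in C_c^\infty(0,T)$ with $0\leq\theta\leq1$, and use $\varphi=\theta\min(\ell,\ve)e$ in \eqref{test}. For small $\ve$,
\[
|\varphi|+|\varphi_t|\leq C_\theta\,\ve,\qquad\nabla\varphi=\theta\,1_{\{\ell<\ve\}}\nabla\ell\otimes\nabla\ell+O(\ve).
\]
The leading term is symmetric and nonnegative, and its trace is $\theta1_{\{\ell<\ve\}}$. It is thus orthogonal to $A_n$, and its contribution to the convective term is nonnegative. Consequently
\[
\iint_{\{\ell<\ve\}}\theta\rho_n^\gamma\leq C\iint_{\{\ell<\ve\}}|\nabla u_n|+C_\theta\,\ve\leq C_\theta\sqrt\ve.
\]
Let $\phi=\theta\chi$, where $\chi\in C_c^\infty(U)$, $0\leq\chi\leq1$, and $\chi=1$ on $\{\ell\geq\ve\}$. Then $1-\phi\leq(1-\theta)+\theta1_{\{\ell<\ve\}}$. Since $\rho_n^\gamma$ is bounded in $L^\infty L^1$ and $\dv u_n$ in $L^2(U_T)$, it suffices to make first $\int_0^T(1-\theta)$ and then $\ve$ small.
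\end{proof}

\subsection{The effective viscous flux}

The next lemma is our form of Lions' identity. It applies equally along any subsequence.

\begin{lemma}\label{flux}
Let $z_n\to0$ weakly-$*$ in $L^\infty(U_T)$. Suppose that $\partial_tz_n+\dv j_n=h_n$ up to the boundary, with $j_n$ bounded in $L^2L^6$ and $h_n$ bounded in $L^2(U_T)$. Then
\[
\iint(\rho_n^\gamma-\mu\dv u_n)\,z_n\to0.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{boundary}, it suffices to prove this with a weight $\phi\in C_c^\infty(U_T)$. Let $w_n=\nabla\Delta^{-1}z_n$. By the Calder\'on-Zygmund and Sobolev inequalities, $w_n$ is bounded in $L^\infty W^{1,p}$ for all $p<\infty$, and $\partial_tw_n=\nabla\Delta^{-1}(h_n-\dv j_n)$ is bounded in $L^2L^6$. By the Aubin-Lions-Simon lemma,
\[
w_n\to0\quad\text{uniformly on }U_T.
\]
Furthermore, $D_n:=\partial_tw_n+u_n\cdot\nabla w_n$ is bounded in $L^2L^p$ for all $p<6$. Since $\gamma>3/2$, we may take $p=2\gamma/(\gamma-1)$, and H\"older's inequality gives
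\begin{equation}\label{Dn}
\iint\rho_n|D_n|^2\leq C.
\end{equation}

Take $\varphi=\phi w_n$ in \eqref{test}. Every term in which $w_n$ is not differentiated tends to zero, because its other factor is bounded in $L^1(U_T)$. The matrix $\nabla w_n$ is symmetric with trace $z_n$. Thus $A_n:\nabla w_n=0$, and two integrations by parts give
\[
\iint\phi\,\nabla u_n:\nabla w_n=\iint\phi\,\partial_ju_n^i\,\partial_iw_n^j=\iint\phi\,z_n\dv u_n+o(1).
\]
We are left with
\[
\iint\phi\,(\rho_n^\gamma-\mu\dv u_n)z_n=-\iint\phi\,\rho_nu_n\cdot D_n+o(1).
\]

To treat the last integral, fix $v\in C_c^\infty(U_T;\R^3)$ and test \eqref{amass} with $\phi v\cdot w_n$:
\[
\iint\phi\,\rho_nv\cdot D_n=\iint\Big(s_n\phi v-\rho_n(\partial_t+u_n\cdot\nabla)(\phi v)\Big)\cdot w_n\to0.
\]
So the factor $u_n$ can be replaced by $u_n-v$. By the Cauchy-Schwarz inequality, \eqref{Dn} and \eqref{weak},
\[
\limsup_{n\to\infty}\Big|\iint\phi\,\rho_nu_n\cdot D_n\Big|^2\leq C\lim_{n\to\infty}\iint\rho_n|u_n-v|^2=C\iint\rho|u-v|^2\leq C\|u-v\|_{L^2L^6}^2.
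\]
The constants do not depend on $v$, and the right side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{equi}
The sequence $\rho_n^\gamma$ is equi-integrable on $U_T$.
\end{lemma}
\begin{proof}
Otherwise there are $\delta>0$ and increasing indices $n_k\geq2k$ such that $\iint_{\{\rho_{n_k}>2k\}}\rho_{n_k}^\gamma\geq\delta$. Let $g$ be smooth and nondecreasing, with $g=0$ on $[0,1]$ and $g=1$ on $[2,\infty)$. The functions $z_{n_k}=g(\rho_{n_k}/k)$ satisfy $0\leq z_{n_k}\leq\min(1,\rho_{n_k}/k)$, so they tend to zero in $L^2(U_T)$. By \eqref{exact} they satisfy the hypotheses of Lemma \ref{flux}, since $g(z)-zg'(z)$ is bounded. Hence
\[
\delta\leq\iint\rho_{n_k}^\gamma z_{n_k}=\mu\iint z_{n_k}\dv u_{n_k}+o(1)\to0,
\]
a contradiction.
\end{proof}

\subsection{Strong convergence of the density}

For an integer $k\geq2$, let $T_k(z)$ be the point of $[1/k,k]$ nearest to $z$. For $n\geq k$ put $r_n=T_k(\rho_n)$. Apply Lemma \ref{renorm} to $\rho_n$ with $C^1$ functions $g$ such that $g(0)=1/k$ and $0\leq g'\uparrow1_{(1/k,k)}$. As in \eqref{exact}, the damping drops out. Dominated convergence shows that $r_n$ is weakly continuous in time and that, up to the boundary,
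\[
\partial_tr_n+\dv(r_nu_n)=h_n:=\Big(\tfrac1k1_{\{\rho_n\leq1/k\}}+k1_{\{\rho_n\geq k\}}\Big)\dv u_n.
\]
By Lemma \ref{product} and a diagonal argument, we may assume that, for every $k$, $r_n\to r$ in $C_wL^\gamma$ and weakly-$*$ in $L^\infty(U_T)$, and $h_n\wto h$ in $L^2(U_T)$. The limits depend on $k$. They satisfy $1/k\leq r\leq k$ and
\[
r_t+\dv(ru)=h\quad\text{up to the boundary}.
\]

\begin{lemma}\label{osc}
The numbers $\omega_k=\limsup_{n\to\infty}\|r_n-r\|_{L^{\gamma+1}(U_T)}$ tend to zero as $k\to\infty$.
\end{lemma}
\begin{proof}
Subtract the identities \eqref{entropy} for $r_n$ and $r$, with $\tau=T$. The initial values $r_n(0)$ converge strongly to $r(0)$, and $\liminf\int_U\eta(r_n(T))\geq\int_U\eta(r(T))$ by convexity. Using the weak convergence of $h_n$ and $\dv u_n$, we obtain
\begin{equation}\label{key}
\iint(r_n-r)\dv u_n\leq\iint h_n\log\frac{r_n}r+o(1).
\end{equation}

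For the left side, apply Lemma \ref{flux} to $z_n=r_n-r$. Since $r_n$ lies between $r$ and $\rho_n$, and $|x^\gamma-y^\gamma|\geq|x-y|^\gamma$ for $x,y\geq0$,
\[
\mu\iint(r_n-r)\dv u_n=\iint(\rho_n^\gamma-r^\gamma)(r_n-r)+o(1)\geq\iint|r_n-r|^{\gamma+1}+o(1).
\]
For the right side, note that $|\log(r_n/r)|\leq2\log k$. Where $\rho_n\geq k$ we have $r_n=k$, and the convexity of $z\mapsto\log(k/z)$ on $[1/k,k]$ gives
\[
0\leq k\log\frac kr\leq\frac{2k\log k}{k-1/k}\,(k-r)\leq3\,|r_n-r|\log k.
\]
Therefore
\[
\Big|h_n\log\frac{r_n}r\Big|\leq3\log k\,\Big(\frac1k+|r_n-r|\,1_{\{\rho_n\geq k\}}\Big)|\dv u_n|.
\]
The set $\{\rho_n\geq k\}$ has measure at most $C/k$. With $\alpha=\frac12-\frac1{\gamma+1}\in(0,\frac12)$, H\"older's inequality turns \eqref{key} into
\[
\omega_k^{\gamma+1}\leq Ck^{-\alpha}(\log k)(1+\omega_k),
\]
where $C$ is independent of $k$. As each $\omega_k$ is finite, this forces $\omega_k\to0$.
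\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{bounds}, $\|\rho_n-r_n\|_{L^1(U_T)}\leq C(k^{-1}+k^{1-\gamma})$, and the weak limit $\rho-r$ obeys the same bound. Hence
\[
\limsup_{n\to\infty}\|\rho_n-\rho\|_{L^1(U_T)}\leq C\big(\omega_k+k^{-1}+k^{1-\gamma}\big).
\]
Letting $k\to\infty$ and using Lemma \ref{osc}, we get $\rho_n\to\rho$ in $L^1(U_T)$. Lemma \ref{equi} and Vitali's theorem then give \eqref{goal}.

By Section 4.1, $(\rho,u,Q)$ therefore solves \eqref{mass}-\eqref{Qeq}, with \eqref{mass} valid up to the boundary. It has the regularity required in Definition \ref{def}, and it attains the initial data by \eqref{weak} and \eqref{Qconv}. If $g$ is constant for large arguments, \eqref{exact} holds for all large $n$. The functions $g(\rho_n)$ and $\rho_ng'(\rho_n)$ are bounded and converge in $L^2(U_T)$, so \eqref{renmass} follows.

Finally, by \eqref{weak}, \eqref{Qconv} and \eqref{goal}, the uniformly bounded energies $\cE_n$ converge weakly in $L^1(0,T)$ to $\cE$. Weak lower semicontinuity of the dissipation in \eqref{energy} gives
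\[
-\int_0^T\theta'\cE+\int_0^T\theta\big(\fa(u,u)+\Gamma\|\cH(Q)\|_{L^2}^2\big)\leq\theta(0)\cE_0
\]
for all $0\leq\theta\in C_c^\infty([0,T))$. This contains the energy inequality of Definition \ref{def}.
\end{proof}

\end{document}
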